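\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[The Harbourne--Huneke containment for general points]{How elementary is the Harbourne--Huneke containment for general points in the plane?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harbourne and Huneke proved that the ideal $I$ of general points in $\pr2$ satisfies
$I^{(2r)}\subseteq M^rI^r$ for every $r$, where $M$ is the ideal of the variables.
We give a short proof from B\'ezout's Theorem and linear algebra. It works in every
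characteristic, treats all numbers $n\geq4$ of points at once, and exhibits
one explicit Zariski open set of configurations on which the containment holds for all $r$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A form that vanishes to high order on a finite set can be built from products of forms
that merely vanish there, and one would like to know how economically this can be done.
To fix notation, let $K$ be a field, let $R=K[\pr2]=K[x,y,z]$ and let $M=(x,y,z)$.
Throughout, $p_1,\ldots,p_n$ are distinct $K$-rational points of $\pr2$, with ideal
$I=\cap_iI(p_i)$ and symbolic powers $I^{(m)}=\cap_iI(p_i)^m$. For a homogeneous ideal
$J\neq0$ we write $J_d$ for its part of degree $d$, and $\alpha(J)$ for the least $d$ with $J_d\ne0$.

Ein, Lazarsfeld and Smith \cite{ELS} and Hochster and Huneke \cite{HoHu} showed that
$I^{(2r)}\subseteq I^r$. On the level of degrees more is true, since
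$\alpha(I^{(2r)})\geq r\alpha(I)+r$ by a result of Chudnovsky \cite{Chu}.
Harbourne and Huneke conjectured that the extra $r$ comes from an extra factor $M^r$
\cite[Conjecture 2.1]{HaHu}. Their main result \cite[Proposition 3.10]{HaHu}
confirms this for general points:

\begin{thm}[Harbourne--Huneke]\label{mainthm}
If $I$ is the ideal of $n$ general points of $\pr2$, then $I^{(2r)}\subseteq M^rI^r$ for all $r\geq1$.
\end{thm}

The proof in \cite{HaHu} has two steps. The first uses \cite{ELS,HoHu}, and hence
multiplier ideals or tight closure, to reduce the theorem to a lower bound for
$\gamma(I)=\lim_m\alpha(I^{(m)})/m$. The second assembles that bound from
Chudnovsky's inequality when $n$ is a triangular number, from the known values of $\gamma(I)$
for $n=5,7,8,9$, and from the Seshadri-type estimate $\gamma(I)\geq\sqrt{n-1}$ for the
remaining $n>9$. In the first step one can quote instead the regularity theorem
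of Geramita, Gimigliano and Pitteloud \cite{GGP} and Chandler \cite{Cha};
see \cite{BH} and \cite[Lemma 4.2]{DST}.

More recently, Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} have obtained the containment
for every finite subset of $\pr2$ in characteristic $0$. Their proof rests on Nadel vanishing
and subadditivity of multiplier ideals. Malara \cite{Ma} has used the solution of
Demailly's conjecture \cite{HS,PS} to treat general points of $\pr N$, relying on
Theorem \ref{mainthm} for $N=2$.

Here we keep the two-step plan of \cite{HaHu}, but prove both steps directly.
The only theorem we quote is B\'ezout's, in the following form \cite[Section 5.3]{Fu}:
if $F$ and $G$ are nonzero forms with no common factor, then
$$\sum_i\mult_{p_i}(F)\mult_{p_i}(G)\leq\deg(F)\deg(G),$$
where $\mult_p(F)$ is the largest $m$ with $F\in I(p)^m$.

Section \ref{sec:large} carries out the first step by permuting the letters of a word.
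Section \ref{sec:plane} carries out the second by passing one auxiliary curve through
the points of highest multiplicity, and then proves the theorem in the explicit form
of Proposition \ref{explicit}. Section \ref{sec:quest} comments on the scope of the method.

All our hypotheses are conditions on ranks of matrices, and our conclusions can be
checked after extending the field. So in the proofs we take $K$ to be algebraically closed.
Its characteristic is arbitrary.

\section{Symbolic powers in large degrees}\label{sec:large}

Recall that the points {\it impose independent conditions\/} on forms of degree $e$ if,
once coordinate vectors for the points are fixed, a form of degree $e$ can be found with
any prescribed values at them. The next statement is a known consequence of the bound
$\reg(I^r)\leq r\reg(I)$ of \cite{GGP,Cha}. The proof below does not use that bound.
It combines two familiar devices: reduction modulo a linear nonzerodivisor,
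and the exchange of one variable at a time between monomials.

\begin{prop}\label{large}
Suppose that the points impose independent conditions on forms of degree $s-1$,
and let $J$ be the ideal generated by $I_s$. Then $(I^{(r)})_d=(J^r)_d$ for all $r\geq1$ and $d\geq rs$.
\end{prop}

\begin{proof}
Choose coordinates so that $z$ vanishes at none of the points. Then $zG\in I$ implies $G\in I$.
For each monomial $u$ of degree $s$ in $x$ and $y$, the hypothesis gives a form $h_u$ of
degree $s-1$ such that $f_u=u-zh_u$ lies in $I_s$.

Any form in $I_d$ with $d>s$ becomes divisible by $z$ after subtracting multiples of the $f_u$.
So $I_d=J_d+zI_{d-1}$, and by induction $I_d=J_d$ for all $d\geq s$. In particular,
\begin{equation}\label{one}
\text{if $G\in I$ is a form of degree $>s$ and $z\mid G$, then $G\in zJ$.}
\end{equation}
We claim that the powers of $J$ inherit this property:
\begin{equation}\label{many}
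\text{if $G\in J^r$ is a form of degree $D>rs$ and $z\mid G$, then $G\in zJ^r$.}
\end{equation}

Given a word $w$ of length $D$ in the letters $x$ and $y$, cut it as $w=u_1\cdots u_rv$,
with $r$ blocks $u_i$ of length $s$ and a nonempty tail $v$. Reading the pieces as monomials, put
$$[w]=f_{u_1}\cdots f_{u_r}v\in (J^r)_D.$$
These forms span $(J^r)_D$ modulo $zJ^r$. Indeed, $(J^r)_D$ is spanned by products
$g_1\cdots g_rv$, where $v$ is a monomial of positive degree in $x,y,z$, and each $g_i\in I_s$ is either
some $f_u$ or a multiple of $z$. If $z$ divides some $g_iv$, then the product is in $zJ^r$ by \eqref{one}.
Otherwise it is some $[w]$.

Now swap the last letter of $w$ with another letter. If that letter is in the tail, $[w]$ does not change.
If it is in $u_i$, then $u_i$ and $v$ are replaced by words $u_i'$ and $v'$ with $u_iv=u_i'v'$ as monomials.
Hence $f_{u_i}v-f_{u_i'}v'\in zJ$ by \eqref{one}, and $[w]$ does not change modulo $zJ^r$.
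These swaps generate all permutations of the $D$ positions, so we may sort every word.
Thus there are $c_j\in K$ with
$$G\equiv\sum_{j=0}^Dc_j[x^jy^{D-j}]\pmod{zJ^r}.$$
Setting $z=0$ gives $0=\sum_jc_jx^jy^{D-j}$. So every $c_j$ is zero, which proves \eqref{many}.

Finally, let $F\in(I^{(r)})_d$ with $d\geq rs$. In $R[1/z]$ the ideals $I(p_i)$ become
pairwise comaximal, and $I$ and $J$ become equal, so $I^{(r)}R[1/z]=J^rR[1/z]$.
Thus $z^kF\in J^r$ for some $k\geq0$, and $k$ applications of \eqref{many} give $F\in J^r$.
The inclusion $J^r\subseteq I^{(r)}$ is clear.
\end{proof}

\section{Points in the plane}\label{sec:plane}

If $\binom s2<n\leq\binom{s+1}2$, then Proposition \ref{large} applies to $n$ general points,
and what remains is to show that $\alpha(I^{(2r)})\geq r(s+1)$. Chudnovsky's inequality gives only
$\alpha(I^{(2r)})\geq rs$, unless $n=\binom{s+1}2$.
Like the proof of that inequality (see \cite[Proposition 3.1]{HaHu}), ours intersects a given
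curve with an auxiliary one. We use an auxiliary curve of degree $s-2$. It can be made to pass through
$(s-2)(s+1)/2$ points, and the ratio of this number to its degree is exactly the $(s+1)/2$ we need.
To avoid common components we bound the average multiplicity one irreducible factor at a time,
as is usual in work on Seshadri constants.

\begin{prop}\label{average}
Let $s\geq3$ and $n>\binom s2$. Suppose that for $1\leq e\leq s-2$ no curve of degree $e$
contains $\binom{e+2}2$ of the points. Then every nonzero form $F$ satisfies
$$\frac1n\sum_{i=1}^n\mult_{p_i}(F)\leq\frac{2\deg(F)}{s+1}.$$
In particular, $\alpha(I^{(m)})\geq m(s+1)/2$ for all $m\geq1$.
\end{prop}

\begin{proof}
Both sides are additive on products, so we may assume that $F$ is irreducible, say of degree $e$.
Put $m_i=\mult_{p_i}(F)$ and number the points so that $m_1\geq\cdots\geq m_n$.
Let $1\leq c\leq\min(e-1,s-2)$ and put $t=\binom{c+2}2-1=c(c+3)/2$, so that $t<n$.
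Some nonzero form of degree $c$ vanishes at $p_1,\ldots,p_t$. It is prime to $F$
because $c<e$, so B\'ezout's Theorem gives
\begin{equation}\label{bez}
m_1+\cdots+m_t\leq ce,\qquad\text{that is,}\qquad\frac{m_1+\cdots+m_t}t\leq\frac{2e}{c+3}.
\end{equation}

If $e>s-2$, take $c=s-2$. The average of all the $m_i$ is at most the average of the $t$ largest,
so we are done.

If $e\leq s-2$, we claim that $\sum_im_i\leq e^2+1$. For $e=1$ this holds because a line contains at most two
of the points. For $e\geq2$ take $c=e-1$. Then \eqref{bez} gives $m_1+\cdots+m_t\leq e(e-1)$ and $m_t<2$.
By hypothesis $F$ vanishes at no more than $\binom{e+2}2-1=t+e+1$ of the points. So the $m_i$ with $i>t$
add up to at most $e+1$, and the claim follows. Using $1\leq e\leq s-2$, then $s\geq3$,
and then $n\geq\binom s2+1$, we obtain
$$\frac1e\sum_im_i\leq e+\frac1e\leq s-2+\frac1{s-2}\leq s-2+\frac4{s+1}=\frac{s^2-s+2}{s+1}\leq\frac{2n}{s+1},$$
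as required.
\end{proof}

The case $e\leq s-2$ follows the classical way of bounding the singularities of an irreducible
curve by a curve of degree one less; compare \cite[Section 5.4]{Fu}.
We can now prove the containment.

\begin{prop}\label{explicit}
Given $n\geq1$, define $s\geq1$ by $\binom s2<n\leq\binom{s+1}2$. Suppose that
\begin{enumerate}
\item[(a)] the points impose independent conditions on forms of degree $s-1$, and
\item[(b)] for $1\leq e\leq s-2$, no curve of degree $e$ contains $\binom{e+2}2$ of the points.
\end{enumerate}
Then $I^{(2r)}\subseteq M^rI^r$ for all $r\geq1$.
\end{prop}

\begin{proof}
If $n\leq3$, then by (a) we may take the points to be coordinate vertices, and all the ideals are monomial.
For $n\leq2$ we may take $I=(x,y)$ or $I=(x,yz)$, and then $I^{(2r)}=I^{2r}\subseteq M^rI^r$.

So let $n\geq3$, and let $F\in I^{(2r)}$ be a nonzero form of degree $d$. Then $d\geq r(s+1)$.
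For $n\geq4$ this is Proposition \ref{average}. For $n=3$, where $s=2$, it holds because any two of the
three exponents of a monomial in $I^{(2r)}$ add up to at least $2r$.
Since $F\in I^{(r)}$, Proposition \ref{large} now gives
\[F\in R_{d-rs}\,(I_s)^r\subseteq M^rI^r.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Conditions (a) and (b) consist of finitely many requirements, each saying that a certain
$k\leq\binom{e+2}2$ of the points impose independent conditions on forms of some degree $e$.
Each requirement asks that a matrix have maximal rank, so it is open. Each can be met: choose the $k$ points in turn,
each outside the zero locus of some nonzero form of degree $e$ vanishing at the earlier ones.
As $(\pr2)^n$ is irreducible, (a) and (b) hold on a dense open subset.
This subset does not depend on $r$, and Proposition \ref{explicit} applies to every configuration in it.
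\end{proof}

\section{Additional remarks and a question}\label{sec:quest}

\begin{rem}
Under (a) and (b), the containment passes to fat points of equal multiplicity. If $L=I^{(m)}$, then
$L^{(2r)}=I^{(2rm)}\subseteq M^{rm}I^{rm}\subseteq M^rL^r$.
Also, for $n\geq4$, Propositions \ref{large} and \ref{average} give
$I^{(m)}\subseteq M^jI^r$ whenever $j\geq0$ and $m(s+1)\geq2(rs+j)$. (This inequality forces $m\geq r$.)
\end{rem}

\begin{rem}
Harbourne and Huneke also treat the shifted containment $I^{(2r-1)}\subseteq M^{r-1}I^r$ for general points
in characteristic $0$ \cite[Section 4.1]{HaHu}. That result needs finer degree bounds than
Proposition \ref{average} supplies, and it is not reproved here.
\end{rem}

The bound of Proposition \ref{average} is attained for $n=4$ and $n=5$, by a conic through the points.
It can fail if we assume only (a). For example, take three points on a line $\ell$ and a fourth point off it,
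joined to the first three by lines $\ell_1,\ell_2,\ell_3$. Here $s=3$, but $\ell^2\ell_1\ell_2\ell_3$
lies in $I^{(3)}$ and has degree $5<6$. So special configurations need a further idea.
For these, the containment in positive characteristic is left open in \cite{BHM}, which suggests:

\begin{ques}
Does $I^{(2r)}\subseteq M^rI^r$ hold for every finite subset of $\pr2$ in every characteristic,
and if so, is there a proof as elementary as the one above?
\end{ques}

\end{document}
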